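\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fP}{\mathfrak P}
\newcommand{\RO}{\mathit{RO}}
\newcommand{\RH}{\mathit{RH}}
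\newcommand{\sy}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title{Symmetries of Finite Quadratic Modules and Even Lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine which actions of a finite group $G$ on a finite quadratic module $A$ are induced by an action on an even lattice with discriminant module $A$. We prove that this happens if and only if the class of $A$ in $G_0(\Z G)$ is $[M^*]-[M]$ for some $G$-lattice $M$. Hence the answer depends only on the composition factors of $A$. This extends Wall's realization theorem to all finite groups, and it describes the cokernel of the residue map of equivariant Witt groups over $\Q$.
\end{abstract}

\tableofcontents

\section*{Introduction}
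\addcontentsline{toc}{section}{Introduction}

Let $(L,b)$ be a nondegenerate even lattice and let $L^\#\subset L\otimes\Q$ be its dual. The finite group $D(L)=L^\#/L$, with the quadratic form $q(x)=b(x,x)/2\in\Q/\Z$, is called the discriminant module of $L$. The basic existence result is due to Wall.

\begin{theorem*}\cite[Theorem 6]{Wall}
Every finite abelian group with a nondegenerate quadratic form is the discriminant module of an even lattice.
\end{theorem*}

We solve the corresponding equivariant problem. Suppose that a finite group $G$ acts on $(A,q)$ by isometries. We call $A$ \emph{realizable} if $G$ acts by isometries on an even lattice $L$, of any signature, in such a way that $D(L)\cong A$ equivariantly. Which $A$ are realizable?

Isometries can be lifted one at a time. By Nikulin \cite[Theorem 1.14.2]{Nikulin}, the map $O(L)\to O(D(L))$ is onto if $L$ is indefinite and its rank exceeds the number of generators of $D(L)$ by at least two. However, these lifts need not satisfy the relations of $G$, or even have finite order. The same issue arises in abelian Chern--Simons theory, where $A$ is the group of anyons and a Gram matrix of $L$ defines the Lagrangian. There the problem asks whether a group of quantum symmetries, in the sense of Delmastro and Gomis \cite{DG}, acts linearly on some Lagrangian with the same anyons; see also \cite{LF,LT,GM}.

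If one keeps only the bilinear form and works up to Witt equivalence, the problem concerns the cokernel of the residue map of equivariant Witt groups. These groups were studied by Dress \cite{Dress}, by Alexander, Conner and Hamrick \cite{ACH}, and by Bayer-Fluckiger and Taelman \cite{BT}. The work closest to ours is that of Morales \cite{Morales} on this cokernel, in which ideal class groups modulo squares appear. We know of no earlier criterion that applies to every finite group, even at the level of Witt classes.

Call an irreducible complex character \emph{orthogonal} if it is afforded by a real representation.

\begin{introthm}\label{thm:A}
Whether $A$ is realizable depends only on the multiplicities modulo $2$ of its composition factors as a $\Z G$-module. It is realizable in each of the following cases.
\begin{enumerate}[\upshape(a)]
\item The field $\Q(\chi)$ has odd class number for every orthogonal character $\chi$ of $G$. This holds for nilpotent groups, groups of odd order, symmetric groups and Weyl groups.
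\item For every prime $p$, the Brauer character of the sum of the composition factors of $A$ of characteristic $p$ generates a field of odd class number.
\item Every composition factor of $A$ has even multiplicity.
\end{enumerate}
\end{introthm}

In particular the quadratic form plays no role in the answer. We deduce this from an exact criterion. Let $G_0(\Z G)$ be the Grothendieck group of finitely generated $\Z G$-modules. A \emph{$G$-lattice} is such a module $M$ which is free over $\Z$, and $M^*=\Hom(M,\Z)$.

\begin{introthm}\label{thm:B}
Let $G$ be any finite group. Then $A$ is realizable if and only if
\[
[A]=[M^*]-[M]\quad\text{in }G_0(\Z G)
\]
for some $G$-lattice $M$.
\end{introthm}

The condition is necessary because $L^\#\cong L^*$. The difficulty in the converse comes from the primes dividing $|G|$. At these primes, a relation in $G_0(\Z G)$ attached to a non-orthogonal character can involve modular representations of orthogonal type. We handle this by splitting the character ring with idempotent Adams operations, a device modelled on Lenstra's computation of $G_0(\Z G)$ for abelian $G$ \cite{Lenstra}.

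\subsection*{Organization of the paper}

Section \ref{sec:prelim} collects what we need on Witt classes, characters and Grothendieck groups.

In Section \ref{sec:lattices}, we show that realizability is detected by one invariant $\kappa(A)$, which depends only on the Witt class of the bilinear form of $A$.

In Section \ref{sec:herm}, we prove that $\kappa$ vanishes on hermitian modules. It follows that $\kappa(A)$ depends only on the composition factors of $A$.

In Section \ref{sec:symbols}, we express finite modules through symbols built from a character and an ideal, and we evaluate $\kappa$ on these symbols.

In Section \ref{sec:main}, we extend $\kappa$ to all finite modules and prove Theorems \ref{thm:A} and \ref{thm:B}.

In Section \ref{sec:time}, we solve the analogous problem for an involution that reverses the sign of $q$. The Appendix constructs a number field used in Section \ref{sec:herm}.

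\section{Preliminaries}\label{sec:prelim}

The group $G$ is finite and all modules are finitely generated. Actions need not be faithful. Number fields are subfields of $\overline\Q\subset\mathbb C$.

\subsection{Lattices and Finite Modules}

An \emph{even $G$-lattice} is a $G$-lattice with an invariant symmetric bilinear form $b$ which is nondegenerate over $\Q$ and satisfies $b(x,x)\in2\Z$. A \emph{linking module} is a finite $\Z G$-module with a nondegenerate invariant symmetric form $b$ with values in $\Q/\Z$. A \emph{quadratic module} is a linking module with an invariant function $q:A\to\Q/\Z$ such that
\[
q(na)=n^2q(a),\qquad q(a+a')-q(a)-q(a')=b(a,a').
\]
We write $\perp$ for orthogonal sum and $-A$ for $A$ with the opposite form. For a finite module $X$ we put $X^\vee=\Hom(X,\Q/\Z)$.

Let $k'$ be a finite field of characteristic $p$ with an automorphism $a\mapsto\bar a$ of order two. A \emph{hermitian module} over $k'$ is a $k'G$-module with a nondegenerate invariant hermitian form $h$. We regard it as a linking module through $\frac1p\Tr_{k'/\F_p}h$. Every linking form on a $k'G$-module with $b(ax,y)=b(x,\bar ay)$ arises in this way. A simple $k'G$-module which is isomorphic to its conjugate dual carries a hermitian form: take the hermitian part of a suitable scalar multiple of an invariant sesquilinear form.

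\subsection{Witt Classes}

Let $A$ be a linking module. A submodule $N$ is \emph{isotropic} if $N\subset N^\perp$, and then the linking module $N^\perp/N$ is a \emph{reduction} of $A$. If $N=N^\perp$, we call $N$ a \emph{Lagrangian} and $A$ \emph{metabolic}. The Witt group $W(G)$ is the monoid of linking modules modulo the metabolic ones. We recall four standard facts; compare \cite{MH,BT}.

\begin{enumerate}[(W1)]
\item The module $A\perp-(N^\perp/N)$ has the Lagrangian $\{(x,x+N):x\in N^\perp\}$. So reduction preserves the Witt class. It removes the composition factors of $N$ and of $A/N^\perp\cong N^\vee$.
\item If $\Lambda$ is a Lagrangian of $A$, the image of $\Lambda\cap N^\perp$ is a Lagrangian of $N^\perp/N$. Hence a module with Witt class zero is metabolic.
\item Two even $G$-lattices in the same rational or $p$-adic space have Witt equivalent discriminant modules. Indeed both are reductions of the discriminant module of the intersection.
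\item Suppose that $A$ is \emph{anisotropic}, that is, it has no nonzero isotropic submodule. Then it is an orthogonal sum of simple modules. Let $S$ be one of them, with multiplicity $n$. The finite field $k=\End_G(S)$ carries the adjoint involution, and the form on $S^n$ corresponds to an anisotropic hermitian or symmetric form on $k^n$. So $n=1$, with one exception: $k$ has odd order, the involution is trivial, $n=2$, and the form is the norm form of the quadratic extension $k'/k$. In that case $S^2=S\otimes_kk'$ is a hermitian module.
\end{enumerate}

These facts also apply to hermitian modules and their $k'G$-submodules, and there the exception in (W4) does not occur. Thus a hermitian module is metabolic if every conjugate self-dual simple $k'G$-module has even multiplicity in it.

\begin{definition}
The classes of the modules $D(L)$, for even $G$-lattices $L$, form a subgroup of $W(G)$. We denote the quotient by $\cC(G)$, and the image of $A$ in it by $\kappa(A)$.
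\end{definition}

Every $\Q G$-module with a nondegenerate invariant symmetric form contains an even $G$-lattice. So $\cC(G)$ is the cokernel of the residue map mentioned in the introduction.

\subsection{Characters}\label{sub:char}

Let $R$ be the group of virtual complex characters of $G$. Let $\RO\subset R$ be generated by the characters of real representations. A basis of $\RO$ consists of the orthogonal characters together with the sums $\chi+\bar\chi$, where $\chi$ is irreducible and not orthogonal. We put
\[
\RH=\{\chi+\bar\chi:\chi\in R\}.
\]
An element of $\RO$ lies in $\RH$ exactly when all its orthogonal characters have even coefficient. The group $\Omega=\Gal(\overline\Q/\Q)$ permutes the irreducible characters and the above basis of $\RO$.

For a prime $p$, put $(\psi_p\chi)(g)=\chi(g_{p'})$, where $g_{p'}$ is the $p$-regular part of $g$. This is an Adams operation $\psi^m$, and $m$ may be chosen divisible by $p$. The $\psi_p$ are commuting idempotent endomorphisms of $R$. They commute with $\Omega$ and preserve $\RO$ and $\RH$. If $p\nmid|G|$, then $\psi_p=1$.

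For each $p$ we fix a valuation $v_p$ of $\overline\Q$ with $v_p(p)=1$. Brauer characters identify the Grothendieck group of $\overline\F_pG$-modules with $\psi_pR$ \cite[\S18]{Serre}. The element of $\psi_pR$ attached to a module is its \emph{Brauer lift}.

\begin{theorem*}[Quillen {\cite[\S5]{Quillen}}]
Let $p$ be odd. If an $\overline\F_pG$-module has a nondegenerate invariant symmetric bilinear form, then its Brauer lift lies in $\RO$.
\end{theorem*}

For $p=2$, every real-valued Brauer lift $\varphi$ lies in $\RO$. Indeed $\varphi=\psi^m\varphi$ with $m$ even, and $\psi^2=S^2-\Lambda^2$ takes both real and quaternionic representations into $\RO$.

\subsection{Grothendieck Groups}

Let $\cT$ be the Grothendieck group of finite $\Z G$-modules. It is free on the simple modules, so $\cT=\bigoplus_p\cT_p$, where $\cT_p$ is the Grothendieck group of $\F_pG$. Schur indices over finite fields are trivial. Hence $\cT_p$ is the subgroup of $\psi_pR$ fixed by the decomposition group of $v_p$.

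For $G$-lattices $L,L'$ spanning the same $\Q G$-module, we put
\[
[L:L']=[L/(L\cap L')]-[L'/(L\cap L')]\in\cT.
\]
The localization sequence $K_1(\Q G)\to\cT\to G_0(\Z G)$ has the following explicit form.

\begin{theorem*}[Heller and Reiner \cite{HR}]
The kernel of $\cT\to G_0(\Z G)$ is generated by the elements $[L:\alpha L]$, where $L$ is a $G$-lattice spanning a simple $\Q G$-module and $\alpha$ is an automorphism of that module.
\end{theorem*}

\section{From Witt Classes to Lattices}\label{sec:lattices}

This section reduces realizability to the vanishing of $\kappa$. The first step is the gluing construction of Nikulin \cite[\S1.4]{Nikulin}.

\subsection{Three Constructions}

\begin{lemma}\label{lem:glue}
If the quadratic modules $A\perp B$ and $B$ are realizable, so is $A$.
\end{lemma}

\begin{proof}
Choose $L$ with $D(L)=A\perp B\perp-B$. The form $q$ vanishes on the diagonal $N$ of $B\perp-B$. So the preimage of $N$ in $L^\#$ is an even $G$-lattice. Its discriminant module is $N^\perp/N\cong A$.
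\end{proof}

\begin{lemma}\label{lem:metabolic}
A quadratic module $A$ with a Lagrangian $N$ on which $q$ vanishes is realizable.
\end{lemma}

\begin{proof}
Let $F$ be the permutation lattice with basis $(e_a)_{a\in A}$, and let $f:F\to A$ send $e_a$ to $a$. Write $\{z\}\in[0,1)$ for the representative of $z\in\Q/\Z$, and put
\[
Q\Bigl(\sum_an_ae_a\Bigr)=\sum_an_a^2\{q(a)\}+\sum_{a,a'}n_an_{a'}\{b(a,a')\},
\]
where the last sum is over unordered pairs of distinct elements. Then $Q$ is an invariant rational quadratic form on $F$, and $Q\equiv q\circ f$ modulo $\Z$.

The form $Q$ is integral on $M=f^{-1}(N)$. Give $U=M\oplus M^*$ the quadratic form $(x,\xi)\mapsto Q(x)+\xi(x)$. Its polar form makes $U$ an even unimodular $G$-lattice. We regard $F$ as a subgroup of $M\otimes\Q\subset U\otimes\Q$, so that $F\cap U=M$. Put
\[
L=(U+F)^\#\subset U.
\]
This is an even $G$-lattice with $L^\#=U+F$. We have
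\[
|U/L|=|(U+F)/U|=|F/M|=|N|,
\]
so $|D(L)|=|N|^2=|A|$.

An element $x\in F$ lies in $L$ if and only if it lies in $M$ and pairs integrally with $F$. Since $A$ is nondegenerate, this means $f(x)=0$. Therefore $F\to D(L)$ induces an equivariant isometric embedding of $A$ in $D(L)$. The orders agree, so it is an isomorphism.
\end{proof}

\begin{lemma}\label{lem:four}
Let $A$ be a quadratic module of order $4$ with a $G$-fixed element $\epsilon$ of order $2$ such that $q(\epsilon)=1/2$. Then $A$ is realizable.
\end{lemma}

\begin{proof}
Write $A=\{0,\epsilon,s,s+\epsilon\}$. Since $b(\epsilon,\epsilon)=0$, nondegeneracy gives $b(s,\epsilon)=1/2$, and so $q(s+\epsilon)=q(s)$. We have $2s\in\{0,\epsilon\}$ and $4q(s)=q(2s)$. Thus $q(s)=n/8$ for some $n\ge1$, and $n$ is odd exactly when $2s=\epsilon$.

It follows that $A$ is the discriminant module of $\{x\in\Z^n:\sum x_i\text{ is even}\}$, with $\epsilon=(1,0,\dots,0)$ and $s=(\frac12,\dots,\frac12)$. Each element of $G$ either acts trivially on $A$ or exchanges $s$ and $s+\epsilon$. Let the elements of the first kind act trivially on $\Z^n$, and let the others change the sign of $x_1$.
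\end{proof}

\subsection{The Witt Criterion}

\begin{proposition}\label{prop:witt}
A quadratic module $A$ is realizable if and only if $\kappa(A)=0$.
\end{proposition}

\begin{proof}
Necessity is clear. If $\kappa(A)=0$, there is an even $G$-lattice $L$ such that the quadratic module $B=A\perp-D(L)$ has class zero in $W(G)$. Let $N\subset B$ be maximal among the submodules on which $q$ vanishes. Then $B_0=N^\perp/N$ is a quadratic module, and $q$ vanishes on no nonzero submodule of it.

By (W1) and (W2), $B_0$ has a Lagrangian $N_0$. The restriction of $q$ to $N_0$ is a homomorphism to $\frac12\Z/\Z$. Its kernel is a submodule, hence zero. So either $B_0=0$ or Lemma \ref{lem:four} applies, and in both cases $B_0$ is realizable.

The form $q$ vanishes on the Lagrangian of $B\perp-B_0$ given in (W1). By Lemma \ref{lem:metabolic}, this module is realizable. Lemma \ref{lem:glue} now shows that $B$ is realizable, and then that $A$ is.
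\end{proof}

\section{Hermitian Modules}\label{sec:herm}

We lift hermitian modules to a CM field and rescale their forms by an element which is a local norm at all finite places but one. The required lift is provided by the next proposition, which is proved in the Appendix.

\begin{proposition}\label{prop:field}
Let $X$ be a hermitian module over $k'$. There exist a CM field $E$, a prime $\fP=\bar\fP$ of $E$, an isomorphism $\cO_E/\fP\cong k'$ compatible with the involutions, and torsion-free $\cO_EG$-modules $L_1,L_2$ such that
\[
[X]=[L_1/\fP L_1]-[L_2/\fP L_2]
\]
in the Grothendieck group of $k'G$.
\end{proposition}

\begin{lemma}\label{lem:herm}
Every hermitian module $X$ satisfies $\kappa(X)=0$.
\end{lemma}

\begin{proof}
Take $E,\fP,L_1,L_2$ as above. Let $E^+$ be the maximal real subfield of $E$. The prime $\fp=\fP\cap E^+$ is inert in $E$. Hilbert symbols can be prescribed subject only to the product formula \cite[71:19]{OMeara}. So there is $u\in(E^+)^\times$ which fails to be a local norm from $E$ exactly at $\fp$ and at one real place. Its valuation at $\fp$ is odd.

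Let $L$ be $L_1$ or $L_2$. By averaging, $L\otimes\Q$ has a totally positive invariant hermitian form $h$. Put $b_1=\Tr_{E/\Q}h$ and $b_u=\Tr_{E/\Q}(uh)$. After replacing $L$ by an integer multiple, it is even for both forms. Let $D_1$ and $D_u$ be the two discriminant modules. They are $\cO_EG$-modules, and each is the orthogonal sum of its components at the primes $\fq$ of $E^+$.

If $\fq\ne\fp$, then $u=a\bar a$ for some $a\in E\otimes_{E^+}E^+_\fq$. Multiplication by $a$ is an equivariant isometry between the completions of $b_u$ and $b_1$ at $\fq$. By (W3), the $\fq$-components of $D_u$ and $D_1$ are Witt equivalent.

Now reduce the $\fp$-component of $D_u\perp-D_1$ by a maximal isotropic $\cO_EG$-submodule. The result $Y$ is semisimple, so it is killed by $\fP$. Since $a\in\cO_E$ has adjoint $\bar a$, it is a hermitian module over $k'$. It is Witt equivalent to $D_u\perp-D_1$, so $\kappa(Y)=0$.

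The dual of $L$ for $b_u$ is $u^{-1}$ times its dual for $b_1$. Hence the classes of the $\fp$-components of $D_u$ and $D_1$ differ by an odd multiple of $[L/\fP L]$. By (W1), every conjugate self-dual simple $k'G$-module has the same multiplicity modulo $2$ in $Y$ and in $L/\fP L$.

Let $Y_1,Y_2$ be the modules obtained from $L_1,L_2$. In $X\perp Y_1\perp Y_2$ all these multiplicities are even, so this module is metabolic. Therefore $\kappa(X)=0$.
\end{proof}

Let $\cT^+\subset\cT$ be the subgroup generated by the classes of linking modules. It is the direct sum of its $p$-components. It contains $x+x^\vee$ for all $x\in\cT$, because $X\oplus X^\vee$ carries a metabolic form.

\begin{corollary}\label{cor:kappa}
There is a surjective homomorphism $\kappa:\cT^+\to\cC(G)$ with $\kappa([A])=\kappa(A)$ for every linking module $A$. It kills the elements $x+x^\vee$, and $2\,\cC(G)=0$.
\end{corollary}

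\begin{proof}
Suppose that $[A]=[A']$ in $\cT$. All multiplicities in $A\perp-A'$ are even. By (W1) the self-dual simple modules still have even multiplicity in an anisotropic reduction of it. By (W4) that reduction is an orthogonal sum of hermitian modules. So $\kappa(A)=\kappa(A')$ by Lemma \ref{lem:herm}, and the homomorphism is well defined. It kills $x+x^\vee$ because it kills metabolic modules. Finally $2[A]=[A]+[A^\vee]$.
\end{proof}

\section{Symbols}\label{sec:symbols}

We now describe $\cT$ and $\cT^+$ in terms of characters and ideals, in the manner of Fr\"ohlich \cite{Frohlich}.

\subsection{Definition and Basic Properties}

\begin{definition}
Let $K$ be a number field, let $\chi\in R$ take values in $K$, and let $\fa$ be a fractional ideal of $K$. The \emph{symbol} $\sy{\chi,\fa}_K\in\cT$ is the element whose $p$-component is
\begin{equation}\label{eq:symbol}
\sum_{\iota:K\to\overline\Q}v_p(\iota\fa)\,\psi_p(\iota\chi).
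\end{equation}
\end{definition}

To see that \eqref{eq:symbol} lies in $\cT_p$, take $\fa=\fp$ prime above $p$, with ramification index $e$. The embeddings with $v_p(\iota\fp)\ne0$ form one orbit of the decomposition group, and each has coefficient $1/e$. The inertia group acts trivially on $\psi_pR$, and its orbits on these embeddings have $e$ elements. So \eqref{eq:symbol} is integral and invariant. It is the class obtained by reducing $\chi$ to a virtual module over $\cO_K/\fp$ and restricting scalars to $\F_p$.

The symbol is additive in $\chi$ and in $\fa$, and $\sy{\chi,\fa}_K^\vee=\sy{\bar\chi,\fa}_K$. For a finite extension $K'/K$, formula \eqref{eq:symbol} gives
\begin{equation}\label{eq:projection}
\sy{\Tr_{K'/K}\chi',\fa}_K=\sy{\chi',\fa\cO_{K'}}_{K'},\qquad
\sy{\chi,\fa'}_{K'}=\sy{\chi,N_{K'/K}\fa'}_K.
\end{equation}

\begin{lemma}\label{lem:index}
Let $V$ be the simple $\Q G$-module whose character contains the irreducible character $\chi$. Identify $K=\Q(\chi)$ with the center of $\End_G(V)$. If an automorphism $\alpha$ of $V$ has reduced norm $u$, then $[L:\alpha L]=\sy{\chi,(u)}_K$ for every $G$-lattice $L$ spanning $V$.
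\end{lemma}

\begin{proof}
Let $g$ be $p$-regular. After an unramified extension of $\Z_p$, the lattice $L$ splits into eigenspaces of $g$. So the Brauer character of $[L:\alpha L]$ at $g$ is $\sum_\zeta v_p(\det\alpha|V_\zeta)\,\zeta$, where $V_\zeta\subset V\otimes\overline\Q$ is the $\zeta$-eigenspace.

We have $V\otimes\overline\Q=\bigoplus_\iota W_\iota\otimes\overline\Q^{\,m}$, where $W_\iota$ affords $\iota\chi$ and $m$ is the Schur index. The automorphism $\alpha$ acts on the second factor, with determinant $\iota u$. Hence the value at $g$ is $\sum_\iota v_p(\iota u)\,\iota\chi(g)$.
\end{proof}

\begin{lemma}\label{lem:generate}
The symbols generate $\cT$. Every element of $\cT^+$ is a sum of symbols $\sy{\theta,\fa}_K$ with $\theta\in\RO$.
\end{lemma}

\begin{proof}
Let $S$ be simple of characteristic $p$, and let $\varphi$ be the Brauer lift of a simple constituent of $S\otimes\overline\F_p$. The field $K=\Q(\varphi)$ is abelian and unramified at $p$. If $\fp$ is its prime determined by $v_p$, then $\sy{\varphi,\fp}_K$ is the sum of the distinct Frobenius conjugates of $\varphi$. So $[S]=\sy{\varphi,\fp}_K$, which proves the first claim.

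By (W1) and (W4), the group $\cT^+$ is generated by the elements $[S]+[S^\vee]=\sy{\varphi+\bar\varphi,\fp}_K$ and by the classes of those $S$ which carry a linking form. Consider such an $S$.

Suppose that $\varphi$ is real-valued. Then $S$ is self-dual over its field of definition $k=\End_G(S)$, so the adjoint involution of $k$ is trivial. The linking form is therefore the trace of a symmetric $k$-bilinear form. By Section \ref{sub:char}, $\varphi\in\RO$.

Suppose that $\varphi$ is not real-valued. Since $S\cong S^\vee$, the character $\bar\varphi$ is a Frobenius conjugate of $\varphi$. So $\fp$ is inert over the maximal real subfield $K^+$, and \eqref{eq:projection} gives $[S]=\sy{\varphi+\bar\varphi,\fp\cap K^+}_{K^+}$.
\end{proof}

\subsection{Symbols of Real Representations}

\begin{proposition}\label{prop:symbols}
Let $\theta\in\RO$ take values in $K$. Then $\sy{\theta,\fa}_K\in\cT^+$ for all $\fa$. Moreover $\kappa\sy{\theta,\fa}_K=0$ if $\fa$ is principal or if $\theta\in\RH$.
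\end{proposition}

\begin{proof}
The character $\theta$ is an integral combination of $\Gal(\overline\Q/K)$-orbit sums of basis elements of $\RO$. Extension and norm of ideals preserve principal ideals, and $2\,\cC(G)=0$. By \eqref{eq:projection} it is therefore enough to treat the following two cases.

\medskip\noindent\emph{Case 1: $\theta=\chi+\bar\chi$ with $\chi$ irreducible and not orthogonal, and $K=\Q(\theta)$.} We show that $\sy{\theta,\fp}_K$ lies in $\cT^+$ and is killed by $\kappa$, for every prime $\fp$. If $\chi=\bar\chi$, this symbol has the form $x+x^\vee$. Otherwise $K'=\Q(\chi)$ is a CM field with maximal real subfield $K$, and the symbol is $\sy{\chi,\fp\cO_{K'}}_{K'}$.

If $\fp$ splits or ramifies, then $\fp\cO_{K'}=\fP\bar\fP$, and the symbol is $x+x^\vee$ with $x=\sy{\chi,\fP}_{K'}$. If $\fp$ is inert, the reduction of $\chi$ is a virtual module over $\cO_{K'}/\fp\cO_{K'}$ equal to its conjugate dual. Hence it is an integral combination of hermitian modules, and Lemma \ref{lem:herm} applies.

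\medskip\noindent\emph{Case 2: $\theta=\chi$ is orthogonal and $K=\Q(\chi)$.} Let $u\in K^\times$, and let $V$ and $m$ be as in Lemma \ref{lem:index} and its proof. All conjugates of $\chi$ are orthogonal, so $\End_G(V)$ splits at every real place. By the Hasse--Schilling--Maass theorem \cite[(33.15)]{Reiner}, $u$ is the reduced norm of an automorphism $\alpha$ of $V$.

Extending scalars to $\mathbb R$ shows that the invariant bilinear forms on $V$ form a space of dimension $m^2[K:\Q]$, and that the symmetric ones form a subspace of dimension $\frac12m(m+1)[K:\Q]$. This subspace has more than half the total dimension. So there is a nonzero invariant symmetric form $b$ for which $b'(x,y)=b(\alpha x,y)$ is also symmetric. Both forms are nondegenerate, as $V$ is simple.

Choose a $G$-lattice $L$ spanning $V$ which is even for both forms. If $L^\#$ is its dual for $b$, then $\alpha^{-1}L^\#$ is its dual for $b'$. Lemma \ref{lem:index} gives
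\[
[D(L,b')]-[D(L,b)]=[\alpha^{-1}L^\#:L^\#]=\sy{\chi,(u)}_K.
\]
Thus $\sy{\chi,(u)}_K$ lies in $\cT^+$ and is killed by $\kappa$.

Finally, let $\fp$ be a prime above $p$. Choose $u$ with valuation $1$ at $\fp$ and $0$ at the other primes above $p$. Then $\sy{\chi,\fp}_K$ is the $p$-component of $\sy{\chi,(u)}_K$, so it lies in $\cT^+$.
\end{proof}

\section{The Realization Theorem}\label{sec:main}

It remains to show that $\kappa$ kills every element of $\cT^+$ which maps to zero in $G_0(\Z G)$. Such an element is a sum of symbols $\sy{\chi,(u)}_K$, but the individual terms need not lie in $\cT^+$. We therefore extend $\kappa$ to the whole of $\cT$.

\subsection{Extension of $\kappa$}

\begin{lemma}\label{lem:t}
There is an additive map $t:R\to\RO$ which commutes with $\Omega$ and with every $\psi_p$, and which satisfies $t\theta-\theta\in\RH$ for all $\theta\in\RO$.
\end{lemma}

\begin{proof}
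Let $t_0:R\to\RO$ fix the orthogonal characters and kill the other irreducible characters. It has all the required properties except, possibly, commutation with the $\psi_p$. Let $\Pi$ be the set of primes dividing $|G|$. For $\pi\subset\Pi$ put
\[
e_\pi=\prod_{p\in\pi}(1-\psi_p)\prod_{p\in\Pi\setminus\pi}\psi_p.
\]
These are orthogonal idempotents with sum $1$. They commute with $\Omega$ and preserve $\RO$ and $\RH$. Define
\[
t=\sum_{\pi\subset\Pi}e_\pi t_0e_\pi.
\]
Its image lies in $\RO$. It commutes with $\Omega$ and with each $e_\pi$, hence with each $\psi_p$. For $\theta\in\RO$ we have
\[
t\theta-\theta=\sum_\pi e_\pi(t_0e_\pi\theta-e_\pi\theta)\in\RH.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:rho}
There is a homomorphism $\rho:\cT\to\cC(G)$ which extends $\kappa$ and kills every symbol $\sy{\chi,\fa}_K$ with $\fa$ principal. In particular it vanishes on the kernel of $\cT\to G_0(\Z G)$.
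\end{proposition}

\begin{proof}
Since $t$ commutes with $\psi_p$ and $\Omega$, it preserves $\cT_p\subset\psi_pR$. So it acts on $\cT$, and \eqref{eq:symbol} shows that
\[
t\sy{\chi,\fa}_K=\sy{t\chi,\fa}_K.
\]
By Lemma \ref{lem:generate} and Proposition \ref{prop:symbols}, we have $t\cT\subset\cT^+$. Put $\rho=\kappa\circ t$.

Proposition \ref{prop:symbols} shows that $\rho$ kills the symbols of principal ideals. For $\theta\in\RO$, it also gives $\kappa\sy{t\theta-\theta,\fa}_K=0$, that is, $\rho\sy{\theta,\fa}_K=\kappa\sy{\theta,\fa}_K$. By Lemma \ref{lem:generate}, $\rho=\kappa$ on $\cT^+$. The last claim follows from the theorem of Heller and Reiner and Lemma \ref{lem:index}.
\end{proof}

\subsection{Main Theorem}

Let $\Delta\subset G_0(\Z G)$ be the subgroup generated by the elements $[M^*]-[M]$, where $M$ is a $G$-lattice.

\begin{theorem}\label{thm:main}
Let $\chi$ run over representatives of the Galois orbits of orthogonal characters of $G$. The assignments $(\fa_\chi)\mapsto\sum_\chi\kappa\sy{\chi,\fa_\chi}_{\Q(\chi)}$ and $\kappa(A)\mapsto[A]$ define homomorphisms
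\[
\bigoplus_\chi\Cl(\Q(\chi))/2\longrightarrow\cC(G)\longrightarrow G_0(\Z G)/\Delta.
\]
The first is surjective and the second is injective.
\end{theorem}

\begin{proof}
The first map is well defined by Proposition \ref{prop:symbols} and Corollary \ref{cor:kappa}. By Lemma \ref{lem:generate} and \eqref{eq:projection}, the group $\cC(G)$ is generated by the elements $\kappa\sy{\theta,\fa}_{\Q(\theta)}$ with $\theta$ in the basis of $\RO$. Those with $\theta\in\RH$ vanish, so the first map is onto.

A finite module $X$ has a resolution $0\to M'\to M\to X\to0$ by $G$-lattices. Dualizing gives $0\to M^*\to M'^*\to X^\vee\to0$. Hence $[X]+[X^\vee]\in\Delta$, and so metabolic modules have class in $\Delta$. Also $[D(L)]=[L^*]-[L]\in\Delta$. Thus the second map is well defined.

Suppose that a linking module $A$ satisfies $[A]=\sum_i\pm([M_i^*]-[M_i])$ in $G_0(\Z G)$. By averaging and scaling, each $M_i$ can be made into an even $G$-lattice. The element $[A]-\sum_i\pm[D(M_i)]$ of $\cT^+$ then maps to zero in $G_0(\Z G)$. Proposition \ref{prop:rho} gives $\kappa(A)=\sum_i\pm\kappa(D(M_i))=0$.
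\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
If $A\cong D(L)$, take $M=L$. Conversely, if $[A]=[M^*]-[M]$, then $\kappa(A)=0$ by Theorem \ref{thm:main}, and $A$ is realizable by Proposition \ref{prop:witt}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The module $A$ is realizable exactly when $\rho([A])=0$, and $\rho$ kills $2\cT$. This proves the first statement and (c).

In case (a), $\cC(G)=0$ by Theorem \ref{thm:main}. Characters of symmetric groups and Weyl groups are rational, and a group of odd order has no nontrivial orthogonal character. An orthogonal character of a nilpotent group therefore factors through its Sylow $2$-subgroup. Its field is a real subfield of some $\Q(\mu_{2^n})$, which has odd class number by Weber's theorem \cite[Theorem 10.4]{Washington}.

In case (b), let $\varphi\in\psi_pR$ be the $p$-component of $[A]$ and put $K=\Q(\varphi)$. The decomposition group of $v_p$ fixes $K$. So this component equals $\sy{\varphi,\fp}_K$, where $\fp$ is determined by $v_p$. An odd power of $\fp$ is principal, so $\rho$ kills this symbol.
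\end{proof}

\begin{remark}
The condition in Theorem \ref{thm:B} cannot be dropped; compare \cite{Morales}. Let $G$ be dihedral of order $2\ell$, with $\ell$ an odd prime, and let $K$ be the maximal real subfield of $\Q(\zeta_\ell)$. Put $\cO=\cO_K[1/\ell]$ and $P=\Z[\zeta_\ell,1/\ell]$. The prime above $\ell$ is principal, so $\Cl(\cO)=\Cl(K)$.

The ring $\End_\cO(P)$ is a direct factor of $\Z[1/\ell]G$. Thus $M\mapsto\Hom_G(P,M[1/\ell])$ is exact, and the Steinitz class gives a homomorphism $G_0(\Z G)\to\Cl(K)/2$. The form $\Tr(x\bar y)$ identifies the dual of $P\otimes_\cO\fa$ with $P\otimes_\cO\fa^{-1}$, so this homomorphism kills $\Delta$. It sends $[P/\fp P]$ to the class of $\fp$. By Theorem \ref{thm:main}, $\cC(G)\cong\Cl(K)/2$.

This group is nonzero for $\ell=163$, since $K$ is totally ramified over a cubic field of class number $4$ \cite{Shanks}. If $\fp\nmid2\ell$ has nonsquare class, then $P/\fp P$ with its trace form is a quadratic module that is not realizable.
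\end{remark}

\begin{remark}
Our constructions do not control the signature. We make no claim about realization by positive definite lattices.
\end{remark}

\section{Time Reversal}\label{sec:time}

We end with symmetries that reverse the sign of the form. A \emph{time reversal} of a finite quadratic module $(A,q)$ is an automorphism $T$ with $T^2=1$ and $q(Ta)=-q(a)$. These are the symmetries studied by Lee and Tachikawa \cite{LT}. We call $T$ realizable if it is induced by an involution of an even lattice which changes the sign of the bilinear form.

\begin{theorem}
A time reversal $T$ is realizable if and only if $b(a,Ta)=0$ for all $a\in A$ and the Gauss sum $\sum_{a\in A}e^{2\pi iq(a)}$ is positive.
\end{theorem}

\begin{proof}
Suppose that $T$ comes from $L$. For $x\in L^\#$ we have $b(x,Tx)=-b(Tx,x)$ in $\Q$, so $b(x,Tx)=0$. The signature of $L$ is zero, so the Gauss sum is positive by Milgram's formula \cite[Appendix 4]{MH}.

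Conversely, let $N$ be a maximal $T$-stable subgroup on which $q$ vanishes, and put $A_0=N^\perp/N$. The Gauss sum of $A$ is $|N|$ times that of $A_0$. Since $q(a\pm Ta)=\pm b(a,Ta)=0$, maximality gives $(1+T)A_0=(1-T)A_0=0$. So $T=1$ on $A_0$, we have $2A_0=0$, and $q$ takes values in $\frac12\Z/\Z$ there. Thus $A_0$ is an anisotropic nondegenerate quadratic space over $\F_2$. The only nonzero such space has Gauss sum $-2$. Hence $A_0=0$, and $N$ is a Lagrangian.

We now adapt Lemma \ref{lem:metabolic}. Let $F$ have the basis $e_a,Te_a$ for $a\in A$, and let $f:F\to A$ be the equivariant map with $f(e_a)=a$. We lift to $\Q$ the values of $q\circ f$ on basis vectors, and the values of its polar form on unordered pairs of distinct basis vectors. The involution $T$ permutes these vectors and pairs freely, except for the pairs $\{e_a,Te_a\}$. On those the value is $0$, and we lift it to $0$. The other lifts can be chosen to change sign under $T$. We obtain a quadratic form $Q\equiv q\circ f$ with $Q\circ T=-Q$.

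Let $T$ act on $M^*$ by $\xi\mapsto-\xi\circ T$, where $M=f^{-1}(N)$. Then $T$ changes the sign of the form on $U=M\oplus M^*$. The lattice $(U+F)^\#$ of Lemma \ref{lem:metabolic} is $T$-stable and realizes $T$.
\end{proof}

\appendix
\section{Appendix}

Here we prove Proposition \ref{prop:field}. Let $k'$ have characteristic $p$ and order $r^2$, so that $\bar a=a^r$. Embed $k'$ in the residue field of $v_p$, and let $\varphi$ be the Brauer lift of $X\otimes_{k'}\overline\F_p$.

\subsection{The Residue Field}

Let $n$ be the product of $r+1$ and the prime-to-$p$ part of $|G|$. Let $\sigma$ be the automorphism $\zeta\mapsto\zeta^r$ of $\Q(\mu_n)$, which is a power of the Frobenius at $p$, and let $c$ be complex conjugation. The hermitian form identifies the conjugate of $X$ with its dual. So $\sigma\varphi=c\varphi$, and $\varphi$ takes values in the fixed field $K$ of $c\sigma$.

The field $K$ contains $\mu_{r+1}$, and $r+1\ge3$. So it is an imaginary abelian field, hence a CM field. It is unramified at $p$, and $c=\sigma$ on $K$. Therefore $c$ preserves the prime of $K$ determined by $v_p$, and it acts on the residue field as $a\mapsto a^r$.

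Since $c^2=1$, this residue field lies in $k'$. It contains an element of order $r+1$, which lies in no proper subfield of $k'$. So it equals $k'$.

\subsection{The Schur Indices}

Let $d=|G|\cdot[\Q(\mu_{|G|}):\Q]$. By weak approximation, there is a monic rational polynomial of degree $d$ with only real roots which is Eisenstein at every prime dividing $p|G|$. Let $E_0$ be generated by one of its roots, and put $E=KE_0$. Then $E$ is a CM field.

The prime $p$ is unramified in $K$ and totally ramified in $E_0$. So $E/K$ is totally ramified above $p$. The prime $\fP$ of $E$ determined by $v_p$ is therefore stable under $c$, and its residue field is $k'$ with the given involution.

Let $\chi$ be an irreducible character of $G$. The corresponding simple factor of $\Q G$ is central over $\Q(\chi)$, has index dividing $|G|$, and splits at the finite places not dividing $|G|$ \cite[\S41]{Reiner}. At the places dividing $|G|$, the local degrees of $E(\chi)/\Q(\chi)$ are multiples of $|G|$, by the choice of $d$. The field $E(\chi)$ has no real place. By the local--global principle for central simple algebras \cite[\S32]{Reiner}, it splits this factor.

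Thus all Schur indices of $G$ over $E$ are $1$. It follows that every $E$-valued virtual character is a difference of characters of $EG$-modules \cite[\S12.2]{Serre}. Write $\varphi$ as such a difference, and let $L_1,L_2$ be $\cO_EG$-lattices spanning the two modules. Then $[L_1/\fP L_1]-[L_2/\fP L_2]$ and $[X]$ have the same Brauer character, so they are equal. \qed

\end{document}
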